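\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Growth of the injectivity radius in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekhtman and Levit proved that a rank one locally symmetric space has unbounded injectivity radius if its critical exponent is at most half the dimension $D$ of the boundary. We determine how fast the injectivity radius must grow, for every value of the critical exponent and up to an additive constant. At the exponent $D/2$ the optimal rate is $\frac{2}{D}\log r$. Below it the rate is linear, with a second transition at $D/4$. Every uniform lattice contains subgroups attaining these rates. The results extend to Gromov hyperbolic spaces admitting a uniform lattice.
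\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a rank one symmetric space of non-compact type with a base point $o$, and let $G$ be the identity component of its isometry group. We write $D$ for the exponential rate of volume growth of $X$. In the usual normalization $D$ is the Hausdorff dimension of the boundary $\partial X$, and it equals $n-1$ for $\mathbb{H}^n$.

We compare two measures of the size of a discrete subgroup $\Gamma \le G$, which may have torsion. The first is the \emph{critical exponent} $\delta(\Gamma)$, the abscissa of convergence of the Poincar\'e series $\sum_{\gamma\in\Gamma} e^{-s\,d(o,\gamma o)}$. The second is the \emph{injectivity radius}, together with its maximum over a ball:
\begin{equation}
\inj_\Gamma(x) = \frac12 \min_{\gamma \in \Gamma\setminus\{e\}} d(x,\gamma x), \qquad I_\Gamma(r) = \max_{d(o,x)\le r} \inj_\Gamma(x).
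\end{equation}
The subgroup $\Gamma$ is \emph{confined} if the function $I_\Gamma$ is bounded. Confirming a conjecture of Gelander, Gekhtman and Levit \cite[Theorem 1.1]{GL} showed that $\delta(\Gamma) \le D/2$ implies $I_\Gamma(r)\to\infty$. Their argument passes to a limiting stationary random subgroup and gives no rate. Our main result provides the optimal one.

\begin{theorem}
\label{thm:lower}
Let $\Gamma$ be a discrete subgroup of $G$ with $\delta(\Gamma)\le s$.
\begin{enumerate}
\item If $s \le D/4$ then $I_\Gamma(r) \ge r - C_\Gamma$ for all $r\ge0$.
\item If $D/4 < s < D/2$ then
\[ \sum_{n=0}^\infty e^{(D-2s)n - 2s I_\Gamma(n)} < \infty. \]
In particular $I_\Gamma(r) - \left(\frac{D}{2s}-1\right) r \to \infty$.
\item If $s = D/2$ then $I_\Gamma(r) \ge \frac{2}{D}\log r - C_\Gamma$ for all $r \ge 1$.
\item If $s > D/2$ then $\sup_r I_\Gamma(r) \ge \frac{2}{D}\log \frac{1}{s-D/2} - C_G$.
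\end{enumerate}
Here $C_\Gamma$ depends on $\Gamma$ and $o$, while $C_G$ depends only on $X$.
\end{theorem}

Every non-trivial group satisfies $I_\Gamma(r)\le r+I_\Gamma(0)$, so part (1) is optimal. The other three parts are optimal as well, in every rank one symmetric space.

\begin{theorem}
\label{thm:sharp}
Every uniform lattice $\Lambda$ in $G$ contains free subgroups $\Gamma$ of each of the following kinds.
\begin{enumerate}
\item Given $D/4<s<D/2$ and a non-decreasing function $R\ge 0$ on $[0,\infty)$ with $\sum_n e^{(D-2s)n-2sR(n)}<\infty$, there is $\Gamma$ with $\delta(\Gamma)\le s$ and $I_\Gamma\le R+C_\Gamma$.
\item There is $\Gamma$ with $\delta(\Gamma)=D/2$ and $I_\Gamma(r)\le\frac{2}{D}\log r+C_\Gamma$ for all $r\ge1$.
\item Given $D/2<s\le D$, there is $\Gamma$ with $\delta(\Gamma)\le s$ and
\[ \sup_r I_\Gamma(r)\le\frac{2}{D}\log\frac{1}{s-D/2}+C_\Lambda, \]
where the constant $C_\Lambda$ does not depend on $s$.
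\end{enumerate}
\end{theorem}

Together, the two theorems determine the slowest possible growth of the injectivity radius at every critical exponent, up to an additive constant. We do not try to optimize that constant.

For a manifold $M=\Gamma\backslash X$, the bottom of the spectrum of the Laplacian satisfies $\lambda_0(X)-\lambda_0(M)=\max\{\delta(\Gamma)-D/2,\,0\}^2$ \cite{Sul,Cor}. This gives the following spectral form of our results.

\begin{cor}
Let $M$ be a complete manifold with universal cover $X$.
\begin{enumerate}
\item If $\lambda_0(M)=\lambda_0(X)$ then the ball of radius $r\ge1$ around a fixed point of $M$ contains a point of injectivity radius at least $\frac2D\log r-C_M$.
\item If the injectivity radius of $M$ is everywhere at most $R$ then $\lambda_0(M)\le\lambda_0(X)-c\,e^{-DR}$, where $c>0$ depends only on $X$.
\end{enumerate}
Both bounds are sharp up to the values of the constants $C_M$ and $c$.
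\end{cor}

\subsection*{Typical geodesic rays}
The injectivity radius also tends to infinity in almost every direction. At the exponent $D/2$ the rate guaranteed along a typical ray is exactly half of the rate in Theorem \ref{thm:lower}. Let $t\mapsto\xi_t$ denote the geodesic ray from $o$ to a point $\xi\in\partial X$.

\begin{theorem}
\label{thm:rays}
Let $\Gamma$ be a discrete subgroup of $G$. The following holds for almost every $\xi\in\partial X$ with respect to the visual measure.
\begin{enumerate}
\item If $\delta(\Gamma)\le D/2$ then $\liminf_{t\to\infty}\inj_\Gamma(\xi_t)/\log t\ge 1/D$.
\item If $\delta(\Gamma)\le s$ and $D/4\le s<D/2$ then $\inj_\Gamma(\xi_t)\ge\left(\frac{D}{2s}-1\right)t-C_{\Gamma,\xi}$ for all $t\ge0$.
\end{enumerate}
Every uniform lattice contains a subgroup of critical exponent $D/2$ for which the lower limit in (1) is at most $1/D$ for every $\xi$.
\end{theorem}

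In particular, if $\delta(\Gamma)\le D/4$ then almost every boundary point is the center of a horoball that embeds in $\Gamma\backslash X$. By Theorem \ref{thm:sharp}, above $D/4$ there may be no embedded horoball at all.

\subsection*{Gromov hyperbolic spaces}
Our proofs use only coarse geometry, so they apply also to trees and to Cayley graphs of hyperbolic groups.

\begin{theorem}
\label{thm:general}
Let $X$ be a proper Gromov hyperbolic geodesic metric space admitting a non-elementary discrete cocompact group of isometries $\Lambda$. Put $D=\delta(\Lambda)$ and equip $\partial X$ with a Patterson--Sullivan measure of $\Lambda$.

Then Theorem \ref{thm:lower}(1)--(3) and Theorem \ref{thm:rays}(1)--(2) hold for every discrete group $\Gamma\le\Is(X)$ whose non-trivial elements fix only null subsets of $\partial X$. This includes all torsion-free discrete groups. Theorem \ref{thm:lower}(4) holds for the torsion-free subgroups of $\Lambda$, with a common constant. The examples of Theorems \ref{thm:sharp} and \ref{thm:rays} exist inside $\Lambda$.
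\end{theorem}

Some hypothesis on fixed sets is needed. Two involutions of a regular tree which fix complementary half-trees generate a finite group whose injectivity radius vanishes everywhere.

\subsection*{Earlier work}
Choi, Gekhtman, Yang and Zheng \cite{CGYZ} found a geometric approach to the theorem of \cite{GL} for actions with contracting elements. It treats the exponent $D/2$ when the confining set is finite. For regular graphs the qualitative statement is known from the work of Ab\'ert, Glasner and Vir\'ag \cite{AGV}, Lyons and Peres \cite{LP} and Fraczyk \cite{Fra}. The closest quantitative result that we know of is \cite[Theorem 3]{AGV}. In our notation it gives a spectral gain of order $e^{-2DR}$ for regular graphs of injectivity radius at most $R$, to be compared with $e^{-DR}$ above. We are not aware of an earlier growth rate for $I_\Gamma$ at the exponent $D/2$.

In higher rank, Fraczyk and Gelander \cite{FG} proved that infinite covolume implies unbounded injectivity radius for simple Lie groups. Gekhtman, Machado, Solan and Yifrach \cite{GMSY} recently made this effective, with a fourfold iterated logarithm as the rate.

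Confined Fuchsian groups with exponents tending to $1/2$ were constructed in \cite{BMT}, and the existence of such groups in $\mathbb{H}^3$ is asked about in \cite[\S4]{GAGTA}. Theorem \ref{thm:sharp}(3) gives such groups with the best possible rate of convergence.

\subsection*{On our methods}
When $\delta(\Gamma)<D/2$ one can sum the measures of shadows attached to the elements of $\Gamma$, as in \cite[Theorem 4.2]{GKN} and \cite{CGYZ}. At the exponent $D/2$ this sum may diverge, so we sum over a thinner set.

Following Patterson \cite{Pat} and Sullivan \cite{Sul}, we regard the Poincar\'e series as a $\Gamma$-invariant positive function on $X$. Call a point \emph{heavy} if a definite proportion of the value of this function there comes from orbit points lying behind it, as seen from $o$. The function decays exponentially along rays from $o$ which avoid the heavy points. Since it is $\Gamma$-invariant, the union of these rays is almost a fundamental domain. A Hardy type inequality then shows that heavy points are rare. At the exponent $D/2$, the shadows of the heavy points at distance at least $n$ from $o$ have total measure $O(1/n)$. This is a coarse relative of the volume estimates of Li and Wang \cite{LW}.

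The examples are infinitely generated Schottky type groups, built by attaching short loops along sparse subsets of larger and larger spheres. Their Poincar\'e series is controlled by a weighted Hardy operator. Muckenhoupt's criterion \cite{Muc} for this operator involves the same weights as the estimate on heavy points, which is why the two bounds match.

\subsection*{Organization of the paper}
Geometric preliminaries are collected in \S\ref{sec:prelim}. Heavy points are studied in \S\ref{sec:domain} and the lower bounds are deduced in \S\ref{sec:lower}. The examples are constructed in \S\ref{sec:examples}.

\subsection*{Notations}
\begin{itemize}
\item We write $|x|=d(o,x)$ for points and $\|g\|=|go|$ for isometries. The ball $B(x,r)$ is closed.
\item The constants implicit in $O(1)$ and $\lesssim$ depend only on $X$, $\Lambda$ and $o$.
\item For $s>0$ and $n\ge0$ we put $W_s(n)=\sum_{k=0}^{\lfloor n\rfloor}e^{(2s-D)k}$.
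\item The trivial group has infinite injectivity radius.
\end{itemize}

\section{Hyperbolic spaces and shadows}
\label{sec:prelim}

From now on $X$, $\Lambda$ and $D$ are as in Theorem \ref{thm:general}, and $V=\Lambda o$. This covers rank one symmetric spaces, since they admit uniform lattices \cite{Bor}.

\subsection*{Gromov products}
Write $(x|y)_z=\frac12(d(z,x)+d(z,y)-d(x,y))$ and $(x|y)=(x|y)_o$. Note that $(x|v)+(o|x)_v=|v|$.

Fix $\kappa>0$ with the following three properties, see \cite[III.H.1]{BH}. Every point of $X$ lies within $\kappa$ of $V$. Points of $[z,x]$ and $[z,y]$ at a common distance at most $(x|y)_z$ from $z$ are at most $\kappa$ apart. Finally
\begin{equation}
\label{eq:four}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\kappa \quad \forall x,y,z,w\in X.
\end{equation}
An equivalent form of (\ref{eq:four}) is
\begin{equation}
\label{eq:four2}
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\,d(y,z)+d(x,w)\}+2\kappa.
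\end{equation}
We will use freely that $(x|y)_z\le d(z,[x,y])\le(x|y)_z+\kappa$, and that each side of a geodesic quadrilateral lies within $2\kappa$ of the union of the other three.

\begin{lemma}
\label{lem:chain}
Suppose that $w_0,\dots,w_k\in X$ satisfy $d(w_{i-1},w_i)>8\kappa$ and $(w_{i-1}|w_{i+1})_{w_i}\le2\kappa$ for all $i$. Then $(w_a|w_b)_{w_i}\le4\kappa$ whenever $a<i<b$.
\end{lemma}
\begin{proof}
We show by induction on $i$ that $(w_a|w_{i-1})_{w_i}>5\kappa$ and $(w_a|w_{i+1})_{w_i}\le3\kappa$ for $a<i$. The first product equals $d(w_{i-1},w_i)-(w_a|w_i)_{w_{i-1}}$, so its bound follows from the previous step. The second bound then follows from (\ref{eq:four}). By symmetry $(w_b|w_{i+1})_{w_i}>5\kappa$ for $b>i$. Now apply (\ref{eq:four}) once more.
\end{proof}

\subsection*{Growth and shadows}
Let $m$ be a Patterson--Sullivan probability measure of $\Lambda$ on $\partial X$. For a symmetric space this is the visual measure. We use the same letter for the associated outer measure. Fix a geodesic ray $t\mapsto\xi_t$ from $o$ to each $\xi\in\partial X$, and define the \emph{shadows}
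\[ \Sh(x,u)=\{\xi\in\partial X : (\xi_t|x)\ge u\text{ for some }t\ge0\}. \]
Coornaert \cite[Th\'eor\`eme 7.2 and Proposition 6.1]{Coo} proved that
\begin{equation}
\label{eq:growth}
\#(V\cap B(x,t))\lesssim e^{Dt}\quad\forall x\in X,\ t\ge0,
\end{equation}
and that the endpoints of the rays from $o$ passing within $2\kappa$ of a point $v\in V$ form a set of measure $\lesssim e^{-D|v|}$. If $u\ge0$ and $\xi\in\Sh(x,u)$ then the ray to $\xi$ passes within $\kappa$ of the point of $[o,x]$ at distance $u$ from $o$. Hence
\begin{equation}
\label{eq:shadow}
m(\Sh(x,u))\lesssim e^{-Du}\quad\forall x\in X,\ u\in\mathbb{R}.
\end{equation}
In particular $m$ has no atoms.

Call an isometry \emph{non-degenerate} if its fixed set in $\partial X$ is $m$-null. An element of infinite order in a discrete group fixes at most two boundary points, so it is non-degenerate. If $X$ is a rank one symmetric space then every non-trivial isometry is non-degenerate, because its fixed set is a proper real analytic subset of the sphere $\partial X$.

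\begin{lemma}
\label{lem:short}
Let $Q\subset\Is(X)$ be a compact set of non-degenerate isometries. Then
\[ \lim_{u\to\infty}\ \sup_{g\in Q}\ m\{\xi : d(\xi_t,g\xi_t)\le2t-2u\text{ for some }t\}=0. \]
\end{lemma}
\begin{proof}
If $d(\xi_t,g\xi_t)\le2t-2u$ then $t\ge u$ and $(\xi_t|g\xi_t)\ge u-\|g\|$. By (\ref{eq:four}) we get $(\xi_{t'}|g\xi_{t'})\ge u-\|g\|-2\kappa$ for all $t'\ge t$. So, for a fixed visual metric $\varrho$, we have $\varrho(\xi,g\xi)\le\eta(u)$, where $\eta(u)$ is independent of $g\in Q$ and tends to $0$. The functions $g\mapsto m\{\xi:\varrho(\xi,g\xi)\le\eta\}$ are upper semi-continuous on $Q$ and decrease to $0$ as $\eta\searrow0$. The convergence is uniform by Dini's theorem.
\end{proof}

\subsection*{Isometries with prescribed midpoints}
The next two lemmas are needed only in \S\ref{sec:examples}.

\begin{lemma}
\label{lem:rays}
For every $z\in X$ there are geodesic rays $\ell$ and $\ell'$ starting within $\kappa$ of $z$ such that for all $u\ge0$ the points $\ell(u)$ and $\ell'(u)$ are at distance $|z|+u+O(1)$ from $o$ and at distance $2u+O(1)$ from each other.
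\end{lemma}
\begin{proof}
Fix three rays from $o$ with distinct endpoints, and translate them by an element of $\Lambda$ taking $o$ into $B(z,\kappa)$. Points on different rays have Gromov product $O(1)$ at $z$. By (\ref{eq:four}), on at least two of the rays all points $y$ satisfy $(o|y)_z=O(1)$.
\end{proof}

\begin{lemma}
\label{lem:generator}
For every $z\in X$ and $N\ge0$ there are $g\in\Lambda$ and a midpoint $p$ of $o$ and $go$ with the following properties. Both $p$ and $\bar p=g^{-1}p$ are at distance $|z|+N+O(1)$ from $o$ and at distance $N+O(1)$ from $z$, and $d(p,\bar p)=2N+O(1)$.
\end{lemma}
\begin{proof}
We begin with a standard extension argument, compare \cite{AL}. The group $\Lambda$ fixes no point of $\partial X$. So every pair of points of $X\cup\partial X$ has a neighborhood on which $(x|fy)$ is bounded for a suitable $f\in\Lambda$. By compactness, for all $x,y\in X$ there is $f\in\Lambda$ with $\|f\|=O(1)$ and $(x|fy)=O(1)$.

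Take $\ell,\ell'$ as in Lemma \ref{lem:rays}, and $\lambda,\lambda'\in\Lambda$ with $\lambda o\in B(\ell(N),\kappa)$ and $\lambda'o\in B(\ell'(N),\kappa)$. Choose $f$ as above for $x=\lambda^{-1}o$ and $y=\lambda'^{-1}o$, and put $g=\lambda f\lambda'^{-1}$ and $t=|z|+N$. Then $\|g\|=2t+O(1)$, and $\lambda o$ is at distance $t+O(1)$ from both $o$ and $go$. So the midpoint $p$ of $[o,go]$ is within $O(1)$ of $\lambda o$, and $g^{-1}p$ is within $O(1)$ of $\lambda'o$.
\end{proof}

\section{An almost fundamental domain}
\label{sec:domain}

Given a subset $\cH\subset V$ and $n\ge1$, consider the set
\[ \Omega_n=\{y\in X:(o|y)_v>2\kappa\text{ for all }v\in\cH\text{ with }|v|\ge n\}. \]
It consists of the points that can be reached from $o$ without passing near a distant point of $\cH$. The following result is the basis of all our lower bounds.

\begin{theorem}
\label{thm:structure}
There is a constant $K$, depending only on $X$, $\Lambda$ and $o$, with the following property. If $s\in[D/4,D]$ and $\Gamma\le\Is(X)$ is discrete with $\delta(\Gamma)\le s$, then there is a subset $\cH\subset V$ such that
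\begin{enumerate}
\item for every integer $n\ge0$
\[ \sum_{v\in\cH,\ |v|\ge n}e^{-2s|v|}\le\frac{K}{W_s(n)}, \]
\item for every $n\ge1$, every $\gamma\in\Gamma$ with $\gamma\Omega_n\cap\Omega_n\ne\emptyset$ has $\|\gamma\|\le Kn$.
\end{enumerate}
\end{theorem}

Until the last paragraph of this section we assume that $s>\delta(\Gamma)$, and we allow $s\in[D/4,2D]$.

\subsection*{Heavy points}
Consider the function
\[ \phi(x)=\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma o)}. \]
It is $\Gamma$-invariant and $\log\phi$ is $s$-Lipschitz. Let $\sigma$ be the finite measure on $X$ in which each $\gamma\in\Gamma$ contributes the mass $e^{-s\|\gamma\|}$ at the point $\gamma o$. Then
\[ \Phi(x):=e^{s|x|}\phi(x)=\int e^{2s(x|p)}\,\mathrm{d}\sigma(p). \]
For $v\in V$ put
\[ U(v)=\{p\in X:(v|p)\ge|v|-3\kappa\},\qquad\Psi(v)=e^{2s|v|}\sigma(U(v)). \]
Let $L=4\kappa+8/D$. We call $v$ \emph{heavy} if $\Psi(v)>e^{-2sL}\Phi(v)$, and let $\cH$ be the set of heavy points.

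\begin{lemma}
\label{lem:decay}
Let $x\in X$ lie within $\kappa$ of a point $v\in V$ which is not heavy. If $d(x,z)=L$ and $|z|=|x|+L$ then $\phi(z)\le e^{-1}\phi(x)$.
\end{lemma}
\begin{proof}
We have $(v|z)\ge|x|-\kappa\ge|v|-2\kappa$. So (\ref{eq:four}) gives $(z|p)\le(v|p)+\kappa$ for all $p\notin U(v)$. For $p\in U(v)$ we use $(z|p)\le|z|\le|v|+L+\kappa$. Therefore
\[ \Phi(z)\le e^{2s\kappa}\Phi(v)+e^{2s(L+\kappa)}\Psi(v)\le2e^{2s\kappa}\Phi(v). \]
Since $|z|-|v|\ge L-\kappa$ and $\phi(v)\le e^{s\kappa}\phi(x)$, we obtain
\[ \phi(z)\le2e^{-s(L-4\kappa)}\phi(x)\le2e^{-2}\phi(x)\le e^{-1}\phi(x).\qedhere \]
\end{proof}

\subsection*{Heavy points are rare}
The following is the Hardy type inequality mentioned in the introduction.

\begin{prop}
\label{prop:hardy}
Every integer $n\ge0$ satisfies
\begin{equation}
\label{eq:hardy}
\sum_{v\in V,\ |v|\ge n}e^{-2s|v|}\left(\frac{\Psi(v)}{\Phi(v)}\right)^2\lesssim\frac1{W_s(n)}.
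\end{equation}
\end{prop}
\begin{proof}
The left hand side of (\ref{eq:hardy}) equals
\begin{equation}
\label{eq:fubini}
\int\sum_{v\,:\,|v|\ge n,\ p\in U(v)}\frac{\Psi(v)}{\Phi(v)^2}\,\mathrm{d}\sigma(p).
\end{equation}
Only points of $A=\{p\in\Gamma o:|p|\ge n-3\kappa\}$ contribute. For $p\in A$ and integers $k\ge0$ put
\[ \mu_k(p)=e^{2sk}\sigma\{q:(p|q)\ge k-4\kappa\},\qquad M_k(p)=\sum_{j=0}^k\mu_j(p). \]
Note that $\mu_k(p)>0$ for $k\le n$.

Suppose that $p\in U(v)$ and $k\le|v|<k+1$. Then $v$ lies within $4\kappa$ of $[o,p]$, so there are $O(1)$ such points $v$ for given $p$ and $k$. By (\ref{eq:four}) every $q\in U(v)$ has $(p|q)\ge k-4\kappa$, and so $\Psi(v)\lesssim\mu_k(p)$. Again by (\ref{eq:four}), every $q\in X$ has $(v|q)\ge\min\{k,(p|q)\}-4\kappa$. Summing a geometric series we get
\[ M_k(p)\lesssim\int e^{2s\min\{k,(p|q)\}}\,\mathrm{d}\sigma(q)\lesssim\Phi(v). \]
It follows that the integrand in (\ref{eq:fubini}) is at most a constant times
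\[ \sum_{k\ge n}\frac{\mu_k}{M_k^2}\le\frac1{M_n}+\sum_{k>n}\left(\frac1{M_{k-1}}-\frac1{M_k}\right)\le\frac2{M_n}. \]

It remains to integrate $1/M_n$. Put $a_j=e^{(2s-D)j}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:CS}
\frac1{M_n(p)}\le\frac1{W_s(n)^2}\sum_{j=0}^n\frac{a_j^2}{\mu_j(p)}.
\end{equation}
Fix $j\le n$. Assign to each $p\in A$ a point of $V$ within $\kappa$ of the point of $[o,p]$ at distance $\max\{j-3\kappa,0\}$ from $o$. By (\ref{eq:growth}) this divides $A$ into $\lesssim e^{Dj}$ classes. Two points $p,q$ of the same class $E$ satisfy $(p|q)\ge j-4\kappa$, so that $\mu_j\ge e^{2sj}\sigma(E)$ on $E$. Hence
\[ \int_A\frac{\mathrm{d}\sigma}{\mu_j}\lesssim e^{Dj}e^{-2sj}=\frac1{a_j}. \]
Integrating (\ref{eq:CS}) now gives $\int_A M_n^{-1}\,\mathrm{d}\sigma\lesssim1/W_s(n)$.
\end{proof}

\subsection*{Translates of $\Omega_n$}
We can now complete the proof.

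\begin{proof}[Proof of Theorem \ref{thm:structure}]
Part (1) follows from Proposition \ref{prop:hardy} and the definition of $\cH$.

For part (2), suppose that $y$ and $\gamma^{-1}y$ both lie in $\Omega_n$. Let $l=\|\gamma\|$ and let $\omega:[0,l]\to X$ be a geodesic from $o$ to $\gamma o$. Put
\[ f=\log\phi\circ\omega,\qquad t_0=(y|\gamma o),\qquad n'=n+\kappa. \]
The function $f$ is $s$-Lipschitz and $f(0)=f(l)$.

If $n'\le t\le t_0$ then $\omega(t)$ lies within $\kappa$ of $[o,y]$. So a point $v\in V$ within $\kappa$ of $\omega(t)$ has $|v|\ge n$ and $(o|y)_v\le2\kappa$. As $y\in\Omega_n$, the point $v$ is not heavy. Lemma \ref{lem:decay} gives
\begin{equation}
\label{eq:down}
f(t+L)\le f(t)-1\quad\text{for }n'\le t\le\min\{t_0,\,l-L\}.
\end{equation}
Apply the same argument to the point $\gamma^{-1}y$ and the geodesic $t\mapsto\gamma^{-1}\omega(l-t)$. Since $\phi$ is $\Gamma$-invariant, this gives
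\begin{equation}
\label{eq:up}
f(t-L)\le f(t)-1\quad\text{for }\max\{t_0,\,L\}\le t\le l-n'.
\end{equation}
By (\ref{eq:down}) and (\ref{eq:up}), the minimum of $f$ is attained within $n'+L$ of an endpoint of $[0,l]$. Therefore $\min f\ge f(0)-s(n'+L)$.

By symmetry we may assume that $t_0\ge l/2$. If an integer $k\ge0$ satisfies $n'+kL\le l/2$, then (\ref{eq:down}) gives $f(n'+kL)\le f(0)+sn'-k$. So $k\le s(2n'+L)$ for every such $k$, which shows that $l\lesssim n$.

Finally we treat the case $s=\delta(\Gamma)$. Take $s_i\searrow s$ and let $\cH_i$ be the corresponding sets. After passing to a subsequence, their indicator functions converge pointwise on $V$ to that of a set $\cH$. Part (1) passes to the limit by Fatou's lemma. Whether a point $y$ lies in $\Omega_n$ depends only on the finitely many $v\in V$ with $|v|\le|y|+2\kappa$, so part (2) passes to the limit as well.
\end{proof}

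\section{Lower bounds on the injectivity radius}
\label{sec:lower}

Fix a closed subset $F\subset\Is(X)$ consisting of non-degenerate isometries. Throughout this section $\Gamma$ is a subgroup contained in $F\cup\{e\}$. The complement of $F$ is a neighborhood of the identity. So $\Gamma$ is discrete, and the number of its elements in a given compact set is bounded in terms of $F$ and that set.

\begin{theorem}
\label{thm:uniform}
There is a constant $C_F$, independent of the subgroup $\Gamma\subset F\cup\{e\}$, such that the following hold.
\begin{enumerate}
\item If $\delta(\Gamma)\le D/4$ then $I_\Gamma(r)\ge r-C_F$ for all $r\ge0$.
\item If $\delta(\Gamma)\le s$ and $D/4<s<D/2$ then $\sum_ne^{(D-2s)n-2sI_\Gamma(n)}<\infty$.
\item If $r\ge1$ and $\delta(\Gamma)\le\frac D2+\frac1r$ then $I_\Gamma(r)\ge\frac2D\log r-C_F$.
\end{enumerate}
\end{theorem}

\subsection*{Short loops lie near heavy points}
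Let $s\in[D/4,D]$ satisfy $\delta(\Gamma)\le s$, and let $\cH$ and $K$ be given by Theorem \ref{thm:structure}.

\begin{lemma}
\label{lem:near}
Let $n\ge1$ and suppose that $(o|x)_v>3\kappa$ for all $v\in\cH$ with $|v|\ge n$. Then every $\gamma\in\Gamma$ with $\|\gamma\|>Kn$ satisfies $\frac12d(x,\gamma x)\ge d(x,\cH)-3\kappa$.
\end{lemma}
\begin{proof}
Put $R=\frac12d(x,\gamma x)$. The midpoint of $[x,\gamma x]$ and its image under $\gamma^{-1}$ both lie in $B(x,R)$. By Theorem \ref{thm:structure}(2) one of them, call it $y$, is not in $\Omega_n$. So $(o|y)_v\le2\kappa$ for some $v\in\cH$ with $|v|\ge n$. Now (\ref{eq:four}) forces $(x|y)_v\le3\kappa$, and hence $d(x,v)\le d(x,y)+3\kappa\le R+3\kappa$.
\end{proof}

\begin{prop}
\label{prop:typical}
For every $\varepsilon>0$ there is $u=u(F,\varepsilon)>0$ such that all $\xi\in\partial X$ outside a set of measure at most $\varepsilon$ satisfy
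\begin{equation}
\label{eq:typical}
\inj_\Gamma(\xi_t)\ge\min\{t-u,\ d(\xi_t,\cH)-3\kappa\}
\end{equation}
for every $t\ge0$ with $(s-D/2)t\le1$.
\end{prop}
\begin{proof}
Let $n\ge1$ be an integer. Suppose that the hypothesis of Lemma \ref{lem:near} fails at $x=\xi_t$ for some $t$ in the given range. Then $\xi\in\Sh(v,|v|-3\kappa)$ for some $v\in\cH$ with $n\le|v|\le t+3\kappa$.

If $s\ge D/2$ then such $v$ satisfy $e^{-D|v|}\lesssim e^{-2s|v|}$, and $W_s(n)\ge n$. If $s<D/2$ then $e^{-D|v|}\le e^{-(D-2s)n}e^{-2s|v|}$, and $e^{(D-2s)n}W_s(n)\ge n$. In both cases (\ref{eq:shadow}) and Theorem \ref{thm:structure}(1) show that these $\xi$ form a set of measure $\lesssim1/n$. Fix $n$ so that this measure is at most $\varepsilon/2$.

The non-trivial elements $\gamma\in\Gamma$ with $\|\gamma\|\le Kn$ lie in the compact set $\{g\in F:\|g\|\le Kn\}$, and their number is bounded in terms of $F$ and $n$. By Lemma \ref{lem:short} there is $u=u(F,\varepsilon)$ such that, outside a further set of measure at most $\varepsilon/2$, all of them satisfy $\frac12d(\xi_t,\gamma\xi_t)\ge t-u$ for all $t$. Lemma \ref{lem:near} applies to the remaining elements.
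\end{proof}

\subsection*{The three regimes}
If $d(\xi_t,v)\le R$ then $\big||v|-t\big|\le R$ and $(\xi_t|v)\ge(t+|v|-R)/2$. So (\ref{eq:shadow}) gives
\[ m\{\xi:d(\xi_t,\cH)\le R\}\lesssim\Theta(t,R):=\sum_{v\in\cH,\ ||v|-t|\le R}e^{-D(t+|v|-R)/2}. \]
Let $u=u(F,1/2)$ and write $I=I_\Gamma$. Proposition \ref{prop:typical} shows that
\begin{equation}
\label{eq:cover}
\Theta(t,R)\gtrsim1\quad\text{if}\quad(s-D/2)t\le1,\quad I(t)<t-u\quad\text{and}\quad R\ge I(t)+3\kappa.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
(1) Take $s=D/4$. Theorem \ref{thm:structure}(1) with $n=0$ gives $\Theta(t,R)\lesssim e^{-D(t-R)/2}$. So by (\ref{eq:cover}), for each $t$ either $I(t)\ge t-u$ or $I(t)\ge t-O(1)$.

(2) The terms of the series with $I(n)\ge n-u$ are at most $e^{2su}e^{(D-4s)n}$, so they have a finite sum. For the other terms put $\tau(n)=n+I(n)+3\kappa$ and $\alpha=2s-D/2>0$. Multiplying (\ref{eq:cover}) for $t=n$ and $R=I(n)+3\kappa$ by $e^{Dn-2s\tau(n)}$ we get
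\[ e^{(D-2s)n-2sI(n)}\lesssim\sum_{v\in\cH,\ |v|\le\tau(n)}e^{-2s|v|}\,e^{-\alpha(\tau(n)-|v|)}. \]
Since $\tau(n+1)\ge\tau(n)+1$, the sum of the right hand side over $n$ is at most $(1-e^{-\alpha})^{-1}\sum_{v\in\cH}e^{-2s|v|}$, which is finite.

(3) We may assume that $r\ge\max\{4,4u,2/D\}$. Take $s=D/2+1/r$ and $R=I(r)+3\kappa$. If $R\ge r/4$ then we are done. Otherwise (\ref{eq:cover}) applies to every integer $t\in[r/2,r]$. The points $v$ that occur in the corresponding sums $\Theta(t,R)$ have $r/4\le|v|\le2r$. Each of them contributes in total at most
\[ \sum_{t\ge|v|-R}e^{-D(t+|v|-R)/2}\lesssim e^{DR}e^{-D|v|}\le e^4e^{DR}e^{-2s|v|}. \]
Summing over $v$ and using Theorem \ref{thm:structure}(1) gives
\[ r\lesssim\sum_t\Theta(t,R)\lesssim\frac{e^{DR}}{W_s(\lfloor r/4\rfloor)}\lesssim\frac{e^{DR}}r. \]
Thus $R\ge\frac2D\log r-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower} and of its counterpart in Theorem \ref{thm:general}]
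Parts (1)--(3) follow from Theorem \ref{thm:uniform} with $F=\Gamma\setminus\{e\}$.

For part (4) we may assume that $r=1/(s-D/2)$ is at least $1$. By the Kazhdan--Margulis theorem \cite{KM}, there is an open identity neighborhood $U\subset G$ such that every discrete subgroup of $G$ has a conjugate meeting $U$ trivially. Conjugation changes neither $\delta(\Gamma)$ nor $\sup_rI_\Gamma(r)$. So we can apply Theorem \ref{thm:uniform}(3) with $F=G\setminus U$. For torsion-free subgroups of $\Lambda$, take $F$ to be the set of elements of infinite order in $\Lambda$.
\end{proof}

\subsection*{Typical rays}
The following proof applies in the generality of Theorem \ref{thm:general}.

\begin{proof}[Proof of Theorem \ref{thm:rays}(1)--(2)]
By Proposition \ref{prop:typical}, for almost every $\xi$ there is $u$ such that (\ref{eq:typical}) holds for all $t$. So it is enough to bound $d(\xi_t,\cH)$ from below. Since $d(\xi_t,v)\ge t-|v|$, we may disregard finitely many points of $\cH$.

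(1) Take $s=D/2$ and $0<\beta<1$. Applying Theorem \ref{thm:structure}(1) on dyadic ranges shows that $\sum_{v\in\cH}(1+|v|)^\beta e^{-D|v|}<\infty$. By (\ref{eq:shadow}) and the Borel--Cantelli lemma, for almost every $\xi$ all but finitely many $v\in\cH$ satisfy
\[ d(\xi_t,v)\ge|v|-(\xi_t|v)\ge\frac\beta D\log(1+|v|)\quad\forall t\ge0. \]
This is at least $\frac\beta D\log(t/2)$ if $|v|\ge t/2$. If $|v|<t/2$ then $d(\xi_t,v)>t/2$. Now let $\beta\nearrow1$ along a sequence.

(2) Put $\theta=2s/D\in[1/2,1)$. The shadows $\Sh(v,\theta|v|)$ with $v\in\cH$ have summable measures. So for almost every $\xi$, all but finitely many $v\in\cH$ satisfy $(\xi_t|v)\le\theta|v|$ for all $t$. Using also $(\xi_t|v)\le t$ we obtain
\[ d(\xi_t,v)=t+|v|-2(\xi_t|v)\ge t-(2-\theta^{-1})(\xi_t|v)\ge(\theta^{-1}-1)t.\qedhere \]
\end{proof}

\section{Subgroups with slowly growing injectivity radius}
\label{sec:examples}

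All of our examples come from the following converse to Theorem \ref{thm:structure}.

\begin{theorem}
\label{thm:construction}
There are an integer $N\ge1$ and $\varepsilon>0$, depending only on $X$, $\Lambda$ and $o$, with the following property. Let $s\in[D/4,D]$. Let $r_j\ge0$ and $R_j\ge2N$ for $j\ge1$ be such that the numbers $\tau_j=r_j+R_j$ satisfy $\tau_{j+1}\ge\tau_j+2N$ and
\begin{equation}
\label{eq:muck}
W_s(\tau_j)\sum_{i\ge j}e^{Dr_i-2s\tau_i}\le\varepsilon\quad\forall j\ge1.
\end{equation}
Then $\Lambda$ has a free subgroup $\Gamma$ such that $\delta(\Gamma)\le s$ and $\inj_\Gamma(x)\le R_j+4N$ whenever $d(x,\Gamma o)=r_j$.
\end{theorem}

In the proof, \emph{implicit constants never depend on $N$}. We assume throughout that $N$ is large compared to them. For a subgroup $\Delta\le\Lambda$ write $\rho_\Delta(x)=d(x,\Delta o)$. Put $t_0=0$ and $t_j=\tau_j+N$, so that $\tau_j\ge t_{j-1}+N$ for all $j\ge1$.

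\subsection*{The construction}
Let $\Gamma_0=\{e\}$, and suppose that $\Delta=\Gamma_{j-1}$ has been defined. Choose a maximal $\Delta$-invariant subset $Z_j$ of the level set $\{\rho_\Delta=\tau_j\}$ whose distinct points are at least $2R_j$ apart. Each $\Delta$-orbit in $Z_j$ has a representative $z$ with $|z|=\tau_j$. Fix one such representative for each orbit and apply Lemma \ref{lem:generator} to it, obtaining $g$, $p$ and $\bar p$.

Let $S_j$ be the set of all the resulting points $p$ and $\bar p$. Put $g_p=g$, $g_{\bar p}=g^{-1}$ and $\bar{\bar p}=p$. Then every $p\in S_j$ satisfies
\begin{equation}
\label{eq:sites}
g_p\bar p=p,\qquad(o|g_po)_p=0,\qquad|p|=t_j+O(1),\qquad d(p,\bar p)=2N+O(1).
\end{equation}
Let $\Gamma_j$ be generated by $\Gamma_{j-1}$ and the elements $g_p$ for $p\in S_j$. Finally let $\Gamma=\bigcup_j\Gamma_j$. It is discrete, being a subgroup of $\Lambda$.

\begin{lemma}
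\label{lem:pingpong}
There is a constant $c=O(1)$ such that the following hold for all $j\ge1$.
\begin{enumerate}
\item The group $\Gamma_j$ is the free product of $\Gamma_{j-1}$ and a free group.
\item Every geodesic joining two points of $\Gamma_jo$ stays within $t_j+c$ of $\Gamma_jo$.
\item If $\gamma\in\Gamma_j\setminus\Gamma_{j-1}$ then $[o,\gamma o]$ passes within $c$ of a point of $\Gamma_jS_j$ which is at distance at least $t_j-c$ from both $o$ and $\gamma o$.
\item Every $w\in\Gamma_jS_j$ has $|w|\ge t_j-c$. If $|w|\le t_j+N/2$ then $w\in\Gamma_{j-1}S_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $j$. Write $\Delta=\Gamma_{j-1}$, $S=S_j$, $\tau=\tau_j$ and $t=t_j$. The inductive hypothesis is used only through two facts. The group $\Delta$ is torsion-free, so it acts freely on $X$. Moreover, provided $N\ge2c$,
\begin{equation}
\label{eq:qc}
\rho_\Delta\le\tau-N/2\quad\text{on every geodesic joining two points of }\Delta o.
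\end{equation}
In particular the constant $c$ does not deteriorate from one step to the next.

The points of $Z_j$ are at least $4N$ apart. Together with Lemma \ref{lem:generator} this gives
\begin{equation}
\label{eq:sep}
d(p,hq)\ge N\quad\text{for }p,q\in S\text{ and }h\in\Delta,\text{ unless }h=e\text{ and }p=q.
\end{equation}
Let $p\in S$ come from the representative $z$, and let $h\in\Delta$. By (\ref{eq:qc}) we have $(o|ho)_z\ge N/2-\kappa$, whereas $(o|p)_z=O(1)$. So $(ho|p)_z=O(1)$ by (\ref{eq:four}), and therefore $d(p,ho)\ge d(p,z)+\tau-O(1)$. That is,
\begin{equation}
\label{eq:level}
\rho_\Delta(p)\ge t-O(1).
\end{equation}
Using (\ref{eq:qc}) again we get $(o|ho)_p\ge N$. If $q\in S$ and $hq\ne p$, then (\ref{eq:sep}) and (\ref{eq:level}) give
\[ (ho|hq)_p=\tfrac12\big(d(p,ho)+d(p,hq)-|q|\big)\ge N/2-O(1). \]
Put $Y=\Delta o\cup\Delta S$. By (\ref{eq:four}) we have shown that $(o|y)_p\ge N/3$ for all $y\in Y\setminus\{p\}$. The same statement for $\bar p$ says that $(g_po|g_py')_p\ge N/3$ for all $y'\in Y\setminus\{\bar p\}$. As $(o|g_po)_p=0$, two applications of (\ref{eq:four}) give
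\begin{equation}
\label{eq:turn}
(y|g_py')_p\le2\kappa\quad\forall y\in Y\setminus\{p\},\ y'\in Y\setminus\{\bar p\}.
\end{equation}

Consider a word $\gamma=h_0g_{p_1}h_1\cdots g_{p_k}h_k$ with $k\ge1$, $h_i\in\Delta$ and $p_i\in S$. Assume it is reduced, which by (\ref{eq:sep}) means that $h_ip_{i+1}\ne\bar p_i$ for $1\le i<k$. Define
\[ w_0=o,\qquad w_i=h_0g_{p_1}\cdots g_{p_{i-1}}h_{i-1}p_i\quad(1\le i\le k),\qquad w_{k+1}=\gamma o. \]
Each triple $(w_{i-1},w_i,w_{i+1})$ is a $\Gamma_j$-translate of a triple $(y,p_i,g_{p_i}y')$ as in (\ref{eq:turn}). Consecutive points are at least $N$ apart, and the first and last steps have length at least $t-O(1)$. By Lemma \ref{lem:chain}, each $w_i$ lies within $5\kappa$ of $[o,\gamma o]$, and
\[ |w_{i+1}|\ge|w_i|+N-8\kappa,\qquad d(w_1,\gamma o)\ge t-O(1). \]
So $\gamma\ne e$, which proves (1). The point $w_1$ proves (3).

A point of $\Gamma_jS$, written with as few letters $g_p$ as possible, is the point $w_k$ of some reduced word. As $|w_k|\ge t-O(1)+(k-1)(N-8\kappa)$, this proves (4).

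Lastly, $[o,\gamma o]$ lies within $O(1)$ of the union of the segments $[w_i,w_{i+1}]$. Each of these is a $\Gamma_j$-translate of a geodesic joining two points of $Y$. Such a geodesic lies within $2\kappa$ of the union of a geodesic as in (\ref{eq:qc}) and two geodesics of length at most $t+O(1)$ issuing from $\Delta o$. This proves (2) for $\gamma\notin\Delta$, and (\ref{eq:qc}) covers the case $\gamma\in\Delta$.
\end{proof}

It follows that $\Gamma$ is a free group, so it acts freely on $X$. Write $\rho=\rho_\Gamma$ and put
\[ P_0=\Gamma o,\qquad P_j=\Gamma S_j\quad(j\ge1),\qquad P=\bigcup_{j\ge0}P_j. \]
If $\gamma\in\Gamma\setminus\Gamma_j$ then $\|\gamma\|\ge2t_{j+1}-O(1)$ by Lemma \ref{lem:pingpong}(3), so that $|\gamma p|>t_j+N/2$ for all $p\in S_j$. Hence Lemma \ref{lem:pingpong}(4) holds for all $w\in P_j$ with $j\ge1$. Combining this with (\ref{eq:sep}) we see that
\begin{equation}
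\label{eq:P}
\rho=t_j+O(1)\text{ on }P_j,\quad\text{and distinct points of }P\text{ are at least }N/3\text{ apart}.
\end{equation}
Moreover (\ref{eq:sites}) shows that $\inj_\Gamma\le N+O(1)$ on $P_j$ for $j\ge1$. So $\inj_\Gamma\le2N+O(1)$ on $Z_j$.

\subsection*{Nearest orbit points}
The next lemma says that, coarsely, the nearest orbit point can change along a geodesic only when the geodesic passes near $P$. For $\Delta=\Gamma_j$ put $P_\Delta=\bigcup_{1\le i\le j}\Delta S_i$, and put $P_\Gamma=\bigcup_{i\ge1}P_i$.

\begin{lemma}
\label{lem:cells}
There is a constant $c_1=O(1)$ with the following property. Let $\Delta$ be $\Gamma$ or one of the groups $\Gamma_j$. Let $[x,y]$ be a geodesic at distance at least $c_1$ from $P_\Delta$, and let $x^*$ and $y^*$ be points of $\Delta o$ nearest to $x$ and $y$ respectively. Then
\begin{equation}
\label{eq:cells}
d(y,x^*)\le\rho_\Delta(y)+c_1\quad\text{and}\quad(x^*|y)_x+(y^*|x)_y\ge d(x,y)-c_1.
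\end{equation}
\end{lemma}
\begin{proof}
Both claims follow once we show that the quantity
\[ E=\big(d(x,y^*)-d(x,x^*)\big)+\big(d(y,x^*)-d(y,y^*)\big) \]
is at most $c_1$. Indeed its two summands are non-negative, and the sum of the two Gromov products equals $d(x,y)-E/2$.

We may assume that $x^*=o$ and $y^*=\gamma o$ with $\gamma\in\Gamma_i\setminus\Gamma_{i-1}$ for some $i\ge1$. Let $\omega:[0,l]\to X$ be a geodesic from $o$ to $\gamma o$. Put $a=(x|\gamma o)$ and $b=(y|\gamma o)$, so that $E=2(b-a)$. Suppose that $b-a>4\kappa$. We will show that $[x,y]$ passes within $O(1)$ of $P_\Delta$, which proves the lemma for a suitable $c_1$.

The point $\omega(a)$ is within $\kappa$ of the point of $[o,x]$ at distance $a$ from $o$, where $\rho_\Delta=a$. So Lemma \ref{lem:pingpong}(2) gives $a\le t_i+O(1)$. Likewise $l-b\le t_i+O(1)$. By Lemma \ref{lem:pingpong}(3), the segment $\omega([a,b])$ therefore passes within $O(1)$ of $P_\Delta$.

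If $a+2\kappa<u<b-2\kappa$ then $\omega(u)$ is more than $2\kappa$ away from both $[o,x]$ and $[\gamma o,y]$. So it lies within $2\kappa$ of $[x,y]$. Hence all of $\omega([a,b])$ lies within $O(1)$ of $[x,y]$.
\end{proof}

\subsection*{The injectivity radius}
We now verify the second conclusion of Theorem \ref{thm:construction}.

\begin{prop}
\label{prop:inj}
If $\rho(x)=r_j$ then $\inj_\Gamma(x)\le R_j+4N$.
\end{prop}
\begin{proof}
Write $\Delta=\Gamma_{j-1}$, $R=R_j$ and $\tau=\tau_j$. We may assume that $|x|=r_j$, so that $o$ is a point of $\Delta o$ nearest to $x$. The function $\inj_\Gamma$ is $1$-Lipschitz, so we are done if $d(x,P_\Delta)\le R+N+c_1$. Otherwise Lemma \ref{lem:cells} gives
\begin{equation}
\label{eq:ball}
|w|\le\rho_\Delta(w)+c_1\quad\forall w\in B(x,R+N).
\end{equation}

By Lemma \ref{lem:rays} there is a point $w$ with $d(x,w)\le R+O(1)$ and $|w|\ge\tau+c_1$. By (\ref{eq:ball}) and continuity, some $y\in[x,w]$ has $\rho_\Delta(y)=\tau$. Note that $d(x,y)\le R+O(1)$ and $|y|\ge\tau$. The maximality of $Z_j$ provides a point $z$ with $d(y,z)<2R$ which either lies in $Z_j$ or equals $hy$ for some non-trivial $h\in\Delta$.

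We claim that $d(x,z)\le R+N$. If not, take $w'\in[y,z]$ with $d(x,w')=R+N$. Since $\rho_\Delta(y)=\rho_\Delta(z)=\tau$, thinness of quadrilaterals and (\ref{eq:qc}) give $\rho_\Delta(w')\le\tau+2\kappa$. So $|w'|\le\tau+O(1)$ by (\ref{eq:ball}). Now (\ref{eq:four2}) yields
\[ R+N+\tau\le\max\{d(x,y)+|w'|,\ d(y,w')+|x|\}+2\kappa\le R+\tau+O(1), \]
which is impossible for large $N$.

If $z\in Z_j$ then the claim gives $\inj_\Gamma(x)\le R+3N+O(1)$. If $z=hy$ then it gives $d(x,hx)\le d(x,z)+d(y,x)\le2R+N+O(1)$.
\end{proof}

\subsection*{The Poincar\'e series}
We will cut each geodesic $[o,\gamma o]$ into pieces along which $\rho$ first descends and then ascends, and count these pieces by means of an operator norm.

For each $x\in V$ choose a geodesic $\ell_x$ from $x$ to a nearest point $x^*\in\Gamma o$, in a $\Gamma$-equivariant way. The function $\rho$ decreases at unit speed along $\ell_x$. Put $c_2=c_1+4\kappa$. For $v\in V$ and $w\in P$ write $v\prec w$ if $d(v,\ell_x)\le c_2$ for some $x\in V\cap B(w,c_2)$. In that case
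\begin{equation}
\label{eq:below}
d(v,w)=\rho(w)-\rho(v)+O(1).
\end{equation}
Define two $\Gamma$-invariant kernels on $V\times P$ by
\[ T(v,w)=e^{-s\,d(v,w)}\,1_{\{v\prec w\}},\qquad T'(v,w)=T(v,w)\,1_{\{d(v,w)\ge N/6\}}. \]
An invariant kernel $T$ induces the matrix $\overline T(\Gamma v,\Gamma w)=\sum_\gamma T(v,\gamma w)$ on the sets of orbits. Since $\Gamma$ acts freely, this operation preserves products and transposes, as well as row and column sums. All norms below are $\ell^2$ operator norms.

\begin{lemma}
\label{lem:paths}
There is a constant $C=O(1)$ such that
\[ \sum_{\gamma\in\Gamma}e^{-s\|\gamma\|}\le\sum_{k\ge0}\big(C\,\|\overline T\|\,\|\overline{T'}\|\big)^k. \]
\end{lemma}
\begin{proof}
Let $\gamma\ne e$. List the points of $P$ lying within $c_1+3\kappa$ of $[o,\gamma o]$ as $o=w_0,w_1,\dots,w_k=\gamma o$, in the order in which they are met. This order is well defined by (\ref{eq:P}), and
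\[ \|\gamma\|\ge\sum_{i=1}^k\big(d(w_{i-1},w_i)-O(1)\big). \]

Fix $i$. Consider the segment of $[o,\gamma o]$ from the last point within $c_1+3\kappa$ of $w_{i-1}$ to the first point within $c_1+3\kappa$ of $w_i$. Move its endpoints by at most $\kappa$ to points $x,y\in V$. The geodesic $[x,y]$ lies within $3\kappa$ of this segment, so it is at distance at least $c_1$ from $P$. By (\ref{eq:cells}), the point of $[x,y]$ at distance $(x^*|y)_x$ from $x$ is within $\kappa$ of $\ell_x$ and within $c_1+\kappa$ of $\ell_y$. A point $v\in V$ within $\kappa$ of it therefore satisfies
\[ v\prec w_{i-1},\qquad v\prec w_i,\qquad d(w_{i-1},v)+d(v,w_i)\le d(w_{i-1},w_i)+O(1). \]
By (\ref{eq:P}) one of the two distances from $v$ is at least $N/6$. So $e^{-s\,d(w_{i-1},w_i)}\lesssim A(w_{i-1},w_i)$, where $A=T^{\top}T'+T'^{\top}T$.

It follows that $e^{-s\|\gamma\|}\le C_0^kA^k(o,\gamma o)$ for some $C_0=O(1)$ and some $k\ge1$ depending on $\gamma$. To conclude, note that
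\[ \sum_{\gamma\in\Gamma}A^k(o,\gamma o)\le\|\overline A\|^k\le\big(2\|\overline T\|\,\|\overline{T'}\|\big)^k.\qedhere \]
\end{proof}

To estimate the norms we use the weighted Hardy inequality of Muckenhoupt \cite{Muc}. It says that for non-negative sequences $x_k$ and $y_j$ and an increasing sequence $n_j$,
\begin{equation}
\label{eq:weighted}
\Big\|\big(x_ky_j1_{\{k\le n_j\}}\big)_{k,j}\Big\|^2\le4\sup_j\Big(\sum_{k\le n_j}x_k^2\Big)\Big(\sum_{i\ge j}y_i^2\Big).
\end{equation}

\begin{lemma}
\label{lem:norms}
There is a constant $C_N$, depending only on $N$, $X$, $\Lambda$ and $o$, such that
\[ \|\overline T\|\lesssim1+C_N\sqrt\varepsilon\quad\text{and}\quad\|\overline{T'}\|\lesssim e^{-DN/24}+C_N\sqrt\varepsilon. \]
\end{lemma}
\begin{proof}
For integers $k\ge0$ put $V_k=\{v\in V:k\le\rho(v)<k+1\}$. Let $T_{kj}$ be the restriction of $T$ to $V_k\times P_j$. By (\ref{eq:P}) and (\ref{eq:below}) its entries are $\lesssim e^{-s(t_j-k)}$, and it vanishes unless $k\le n_j:=t_j+c_3$, for a suitable $c_3=O(1)$. Each $w\in P_j$ has $O(1)$ points $v\in V_k$ with $v\prec w$, by the definition of this relation.

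Conversely, fix $v\in V_k$ and let us count the points $w\in P_j$ with $v\prec w$. If $j=0$ there is at most one. Let $j\ge1$. We may assume that $|v|=\rho(v)$. Then $|w|\le t_j+O(1)$ by (\ref{eq:below}), so $w\in\Gamma_{j-1}S_j$ by Lemma \ref{lem:pingpong}(4). Thus $w$ is one of the two points attached to some $z\in Z_j$, and $d(v,z)\le t_j-k+N+O(1)$.

Move each such $z$ towards $v$ by the distance $\min\{d(v,z),R_j-2\kappa\}$, and then to a point of $V$ at most $\kappa$ away. Distinct points of $Z_j$ are at least $2R_j$ apart, so they give distinct points of $V$. These lie within $\max\{r_j+2N-k,0\}+O(1)$ of $v$. By (\ref{eq:growth}) the number of points $w$ is $\lesssim1+e^{D(r_j+2N-k)}$.

The norm of a non-negative matrix is at most the geometric mean of its largest row sum and its largest column sum. Hence $\|\overline{T_{kj}}\|\lesssim a_{kj}+e^{DN}b_{kj}$, where $b_{k0}=0$ and otherwise
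\[ a_{kj}=e^{-s(t_j-k)}1_{\{k\le n_j\}},\qquad b_{kj}=e^{(s-D/2)k}\,e^{Dr_j/2-st_j}1_{\{k\le n_j\}}. \]
The norm of a block matrix is at most the norm of the matrix of norms of its blocks, so $\|\overline T\|\lesssim\|a\|+e^{DN}\|b\|$.

The row and column sums of $a$ are $O(1)$, so $\|a\|\lesssim1$. For $T'$ only blocks with $t_j-k\ge N/6-O(1)$ occur. The corresponding part of $a$ has norm $\lesssim e^{-sN/6}\le e^{-DN/24}$. Finally (\ref{eq:weighted}) gives
\[ \|b\|^2\le4\sup_{j\ge1}W_s(n_j)\sum_{i\ge j}e^{Dr_i-2s\tau_i}. \]
Since $W_s(n+1)\le(1+e^D)W_s(n)$, the ratio $W_s(n_j)/W_s(\tau_j)$ is bounded in terms of $N$. The lemma now follows from (\ref{eq:muck}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Choose $N$ large, and then $\varepsilon$ so small that $C_N\sqrt\varepsilon\le e^{-DN/24}$. Lemma \ref{lem:norms} gives $\|\overline T\|\,\|\overline{T'}\|\lesssim e^{-DN/24}$. So for large $N$ the series in Lemma \ref{lem:paths} converges and $\delta(\Gamma)\le s$. The bound on the injectivity radius is Proposition \ref{prop:inj}.
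\end{proof}

\subsection*{Choosing the parameters}
From here on $N$ and $\varepsilon$ are fixed. The remaining proofs apply in the generality of Theorem \ref{thm:general}, and they complete the proof of that theorem.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Given a non-decreasing function $R\ge0$, put $r_j=2N(j-1)$ and $R_j=R(r_j)+C$ for a constant $C\ge2N$. Suppose that (\ref{eq:muck}) holds and let $\Gamma$ be given by Theorem \ref{thm:construction}. A point $y$ with $|y|\le r$ lies within $2N$ of a point at distance $r_j$ from $\Gamma o$, for some $r_j\le r$. Hence $I_\Gamma(r)\le R(r)+C+6N$. It remains to check (\ref{eq:muck}) in each case.

(1) For $s<D/2$ the function $W_s$ is bounded. The sum in (\ref{eq:muck}) is at most $e^{-2sC}\sum_ne^{(D-2s)n-2sR(n)}$, which is small when $C$ is large.

(2) Take $s=D/2$ and $R(r)=\frac2D\log(1+r)$. Then $W_s(\tau_j)\lesssim(1+C)(1+r_j)$, while the sum in (\ref{eq:muck}) is $\lesssim e^{-DC}/(1+r_j)$. So (\ref{eq:muck}) holds for large $C$. The resulting group cannot have $\delta(\Gamma)<D/2$, by Theorem \ref{thm:uniform}(2).

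(3) Take $R=0$ and put $\eta=2s-D\in(0,D]$. Then $W_s(\tau_j)\lesssim\eta^{-1}e^{\eta\tau_j}$, while the sum in (\ref{eq:muck}) is
\[ e^{-DC}\sum_{i\ge j}e^{-\eta\tau_i}\lesssim e^{-DC}\eta^{-1}e^{-\eta\tau_j}. \]
So (\ref{eq:muck}) holds with $C=\frac2D\log\frac1\eta+O(1)$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:rays}]
Take $s=D/2$, $r_j=2^jN$ and $R_j=\frac1D\log r_j+C$. Then $W_s(\tau_j)\lesssim(1+C)r_j$ and the sum in (\ref{eq:muck}) equals $2e^{-DC}/r_j$. So Theorem \ref{thm:construction} applies for large $C$, and the resulting group $\Gamma$ is non-trivial.

Let $\xi\in\partial X$. If $\rho(\xi_t)$ is bounded then so is $\inj_\Gamma(\xi_t)$. Otherwise $\rho(\xi_t)$ takes each value $r_j$ at some time $t\ge r_j$, and at that time $\inj_\Gamma(\xi_t)\le\frac1D\log t+C+4N$. In both cases the lower limit is at most $1/D$. Finally $\delta(\Gamma)=D/2$ by part (2) of the theorem.
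\end{proof}

\end{document}
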